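\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\title[A variational principle for fast spectra]{A variational principle for fast Khintchine spectra and sums of continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a variational principle for the Hausdorff and packing dimensions of sets defined by the growth of large digits and the frequencies of words. It holds for continued fractions, for general infinite iterated function systems on the interval, and for their products, and it covers linear and fast growth together. We then study sums of numbers from a lower fast Khintchine set. If the normalizing function has upper exponential growth rate $c^d$, the sums of $d$ such numbers form a set of Hausdorff dimension
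$\min\{1,(1+c+\cdots+c^{d-1})/(1+c^d)\}$.
When the fraction exceeds $1$, every real number is such a sum modulo $1$. For three summands the critical growth rate is $2+\sqrt5$.
\end{abstract}
\maketitle

\section{Introduction}

Write $x=[a_1(x),a_2(x),\ldots]$ for the continued fraction of an irrational $x\in(0,1)$, let $q_n(x)$ be the denominator of its $n$th convergent, and put
\[
S_n(x)=\log a_1(x)+\cdots+\log a_n(x).
\]
The limit of $S_n(x)/n$ is the \emph{Khintchine exponent} of $x$. It is constant almost everywhere \cite{Kh}, and the Hausdorff dimensions of its level sets were found by Fan, Liao, Wang and Wu \cite{FLWW}. The level $+\infty$ has dimension $1/2$. To sort its points further, one fixes $\psi:\N\to\N$ with $\psi(n)/n\to\infty$. Let $E(\psi)$, $\overline E(\psi)$ and $\underline E(\psi)$ be the sets on which the limit, the upper limit and the lower limit of $S_n(x)/\psi(n)$ equal $1$. Put
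\[
\beta=\limsup_{n\to\infty}\frac{\psi(n+1)}{\psi(n)},\qquad
b=\liminf_{n\to\infty}\psi(n)^{1/n},\qquad
B=\limsup_{n\to\infty}\psi(n)^{1/n}.
\]

\begin{thm}[\cite{FLWW13,LR,FSW}]\label{known}
We have $\dim_H\overline E(\psi)=1/(1+b)$ and $\dim_H\underline E(\psi)=1/(1+B)$. If $\psi$ is nondecreasing, then $\dim_HE(\psi)=1/(1+\beta)$.
\end{thm}

The first two formulas are due to Liao and Rams \cite{LR} for $b,B>1$, and to Fang, Shang and Wu \cite{FSW} in general. Many other growth conditions have been studied, each with its own covering and its own Cantor set; see \cite{Go,Lu,WW,JR,LR16,LR22,FMZ}. Liao and Rams suggested in \cite{LR} that fast spectra should extend to systems with infinitely many symbols. In this paper we give one formula for a large class of such problems.

\medskip
By a \emph{system} we mean $C^1$ diffeomorphisms $\phi_a$, $a\in\N$, from $[0,1]$ onto subintervals with disjoint interiors, with the following property. For words $w=a_1\cdots a_n$, the derivatives of $\phi_w=\phi_{a_1}\circ\cdots\circ\phi_{a_n}$ tend to zero uniformly and exponentially in $n$, and the functions $\log|\phi_w'|$ are H\"older with a common exponent and constant. Continued fractions come from the \emph{Gauss system} $\phi_a(u)=1/(a+u)$. Put
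\[
I(w)=\phi_w([0,1]),\qquad \ell(w)=-\log|I(w)|.
\]
For $x=(a_1,a_2,\ldots)\in\N^\N$ write $\ell_n(x)=\ell(a_1\cdots a_n)$, with $\ell_0=0$. The sequence $x$ codes the point $\bigcap_nI(a_1\cdots a_n)$. The dimension of a subset of $(\N^\N)^d$ means the dimension of the subset of $\R^d$ which it codes.

A system is \emph{localized} if, for some $R$, the union of the $I(a)$ with $\ell(a)>Rv$ can be covered by $e^{o(v)}$ intervals of length $e^{-v}$ as $v\to\infty$. The Gauss system and its infinite subsystems are localized.

We group the letters into classes. A partition of $\N$ is \emph{thin} if only $e^{o(u)}$ classes contain a letter with $\ell(a)\le u$. Let $\C(a)$ be the class of $a$, and let $N_a(v)$ be the least number of intervals of length $e^{-v}$ which cover $\bigcup_{a'\in\C(a)}I(a')$. A thin partition is \emph{regular} if $\ell$ varies by at most $1$ on each class and, uniformly for $0\le v\le\ell(a)$,
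\begin{equation}\label{uniform}
\sup_{|J|=e^{-v}}\frac{\#\{a'\in\C(a):I(a')\cap J\neq\emptyset\}}{\#\C(a)}
\le\frac{e^{o(\ell(a))}}{N_a(v)}\qquad(a\to\infty),
\end{equation}
where $J$ runs over intervals. Regularity is no restriction: every thin partition has a regular refinement (Lemma \ref{refine}).

Fix a regular partition. We write $x\sim y$ if
\begin{itemize}
\item[(i)] there is $M$ such that $a_n(x)$ and $a_n(y)$ are in the same class whenever one of them exceeds $M$;
\item[(ii)] for each finite word, its numbers of occurrences among the first $n$ letters of $x$ and of $y$ differ by $o(n)$.
\end{itemize}
Tuples are compared coordinatewise. A subset of $(\N^\N)^d$ is \emph{saturated} if it is a union of equivalence classes.

We now attach two exponents to each point. Let $k$ be a power of $2$. For $2^m\ge k^2$, cut the integers of $(2^m,2^{m+1}]$ into $k$ equal intervals, called \emph{$k$-windows}. Cut each window into \emph{$k$-blocks} of length $k$. The \emph{word} of a block is formed by the letters of $x$ in it, with every letter larger than $k$ replaced by $\infty$. Let $p_W$ be the empirical distribution of the words of the blocks in the window $W$, and let $H$ denote Shannon entropy. Put $h_j^k=H(p_W)/k$ for $j\in W$, and $h_j^k=0$ for $j\le k^2$. Define
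\[
\kappa_j^k=h_j^k+\mathbf 1_{\{a_j>k\}}\log\#\C(a_j),\qquad
K_n^k(x)=\sum_{j\le n}\kappa_j^k,
\]
\[
F_x^k(t)=K_n^k(x)+\log N_{a_{n+1}}\big(t-\ell_n(x)\big)
\qquad\text{for }\ell_n(x)\le t<\ell_{n+1}(x).
\]
Thus small letters contribute their local entropy, large letters contribute the size of their class, and the next letter contributes the part of its class that is visible at scale $e^{-t}$. For $x=(x_1,\ldots,x_d)$ put
\[
\underline\delta(x)=\liminf_{k\to\infty}\liminf_{t\to\infty}\frac1t\sum_{i=1}^dF_{x_i}^k(t),\qquad
\overline\delta(x)=\liminf_{k\to\infty}\limsup_{t\to\infty}\frac1t\sum_{i=1}^dF_{x_i}^k(t).
\]
Our first main result is the following.

\begin{thm}\label{main}
Let $E\subset(\N^\N)^d$ be nonempty. Assume that the system is localized, or that $\sup_{n\ge1}\ell_{n+1}(x_i)/\ell_n(x_i)<\infty$ for all $x\in E$ and all $i$. If $E$ is saturated, then
\[
\dim_HE=\sup_{x\in E}\underline\delta(x)\qquad\text{and}\qquad
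\dim_PE=\sup_{x\in E}\overline\delta(x).
\]
Without saturation, the two upper bounds still hold.
\end{thm}

Here is a supply of saturated sets. Let $g:\N\to[0,\infty)$ be any function with
\begin{equation}\label{growth}
\log\log(3+g(a))=o(\ell(a)).
\end{equation}
Sorting the letters by $u=\lfloor\ell(a)\rfloor$ and by $\lfloor u\log(1+g(a))\rfloor$ gives a thin partition. Take a regular refinement. By Lemma \ref{invariant}, every set defined by the upper and lower limits of
\[
\frac{g(a_1)+\cdots+g(a_n)}{\psi(n)}\qquad\text{or}\qquad\frac{\ell_n}{\psi(n)}
\]
is then saturated, for any $\psi(n)\ge n$. Neither $g$ nor $\psi$ has to be monotone or regular. Finitely many potentials may be combined with each other and with conditions on frequencies of words. For the Gauss system, \eqref{growth} allows every $g(a)\le\exp(a^{o(1)})$. In that system, any set unaffected by changing the partial quotients by bounded factors is saturated as well.

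If $d=1$ and $x$ is typical for a mixing invariant measure with finite Lyapunov exponent, both exponents equal the familiar ratio of entropy to Lyapunov exponent. For fast growth the entropy term is negligible, and we get the following expressions.

\begin{prop}\label{fast}
{\rm(a)} For the Gauss system, the partition by $\lfloor\ell(a)\rfloor$ is regular. If $x_1,\ldots,x_d$ have infinite Khintchine exponent and $U_i=\{\log q_n(x_i):n\ge1\}$, then
\[
\underline\delta(x)=\frac d2-\limsup_{u\to\infty}\frac1{2u}\sum_{i=1}^d\dist(u,U_i),
\]
and $\overline\delta(x)$ is given by the same expression with $\liminf$.

{\rm(b)} For a general system, suppose that $\log N_a(\theta\ell(a))/\ell(a)\to G(\theta)$ as $a\to\infty$, uniformly on $[0,1]$. Let $d=1$, $\ell_n(x)/n\to\infty$ and $\rho=\limsup\ell_{n+1}(x)/\ell_n(x)<\infty$. Then
\[
\underline\delta(x)=\min_{0\le\theta\le1}\frac{G(1)+(\rho-1)G(\theta)}{1+(\rho-1)\theta}.
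\]
\end{prop}

For $d=1$, part (a) says that $1/\underline\delta(x)$ is the irrationality exponent of $x$. Hence \emph{the Hausdorff dimension of a saturated set of numbers with infinite Khintchine exponent is the reciprocal of the infimum of the irrationality exponents of its points}. Its packing dimension is always $1/2$. For related work on irrationality exponents, see \cite{CF}.

Part (b) shows how the position of the branches matters. The Gauss system has $G(\theta)=(\theta-\frac12)^+$, which gives $1/(1+\rho)$. Intervals of comparable lengths, with each class spread evenly over $[0,1]$, have $G(\theta)=\min\{\theta,\frac12\}$, which gives $1/2$ for every $\rho$. A dependence of this kind was first observed by Jordan and Rams \cite{JR}.

\medskip
Our second main result concerns the arithmetic of fast Khintchine sets. Write $A^{+d}=A+\cdots+A$ for the $d$-fold sum of a set $A$, and put
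\[
D_d(c)=\frac{1+c+\cdots+c^{d-1}}{1+c^d},\qquad D_d(\infty)=0.
\]

\begin{thm}\label{sums}
Let $\psi(n)/n\to\infty$ and $d\ge1$. Then
\[
\dim_H\underline E(\psi)^{+d}=\min\{1,D_d(B^{1/d})\}.
\]
If $D_d(B^{1/d})>1$, then $\underline E(\psi)^{+d}+\Z=\R$.
\end{thm}

The case $d=1$ is the formula of Liao and Rams. For $d=2$ the dimension is $(1+\sqrt B)/(1+B)$, so two summands never suffice when $B>1$. For $d\ge3$ the threshold is $B=\tau^d$, where $\tau>1$ solves
\[
\tau^{d-1}=\tau^{d-2}+\cdots+\tau+1.
\]
For instance, every real number is, modulo $1$, a sum of three elements of $\underline E(\psi)$ if $B<2+\sqrt5$, and almost no number is if $B>2+\sqrt5$. In general $\log_2B+O(1)$ summands are necessary and sufficient, whereas adding dimensions would suggest $1+B$. The same theorem holds for \L uczak's set $\{x:a_n(x)\ge a^{B^n}\text{ for all large }n\}$, where $a,B>1$.

We do not decide whether the sums cover the line when $D_d(B^{1/d})=1$. We also remark that Theorem \ref{main} leaves an optimization over sequences to be done in each example, and that \eqref{growth} excludes the potentials $\exp(a^c)$ of \cite{LR22}.

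Theorem \ref{main} has two lines of ancestors. Dimensions and entropies of sets defined by empirical measures were studied by Bowen \cite{Bo}, Pfister and Sullivan \cite{PS} and Fan, Liao and Peyri\`ere \cite{FLP}. Birkhoff averages for infinitely many branches were treated in \cite{FJLR}. These results concern averages over time $n$, and do not see the speed of growth. The variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU} describes long excursions into a cusp. It ignores bounded changes, and so does not see frequencies, nor the index $n$ of a convergent. Theorem \ref{main} keeps both kinds of information. Its form also recalls the point-to-set principle of \cite{LL}, with empirical entropies in place of Kolmogorov complexity. Covering numbers of the branches at intermediate scales were used for box dimensions in \cite{BR}.

Theorem \ref{sums} belongs to the line begun by Hall \cite{Ha}, who wrote every real number as a sum of two continued fractions with partial quotients at most $4$. Cusick \cite{Cu} did the same with partial quotients at least $2$. Gayfulin and Nesharim \cite{GN}, using a greedy algorithm of Shulga, obtained two summands whose partial quotients tend to infinity. At the other extreme, Petruska \cite{Pe} studied sums of strong Liouville numbers. Our construction is also greedy. It interlaces the convergents of the $d$ summands, and Theorem \ref{main} shows that nothing better is possible.

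\section{Preliminaries}

The letter $C$ denotes constants depending only on the system and the partition. Bounded distortion and contraction give
\begin{equation}\label{basic}
\ell(ww')=\ell(w)+\ell(w')+O(1),\qquad
n+\sum_{j\le n}\ell(a_j)\le C\ell_n(x).
\end{equation}
Disjointness gives $\#\C(a)\le e^{\ell(a)+1}$. For the Gauss system we have \cite{Kh}
\begin{equation}\label{gauss}
\ell_n=2\log q_n+O(1),\qquad \log q_n=S_n+O(n).
\end{equation}

We use two standard facts on entropy. At most $e^{mH(p)}$ sequences of length $m$ have empirical distribution $p$. Also, $H(p)\le-\sum_ip_i\log r_i$ for any positive weights with $\sum_ir_i\le1$.

For a class $\C$ put $\ell(\C)=\min_{a\in\C}\ell(a)$. Thinness gives $\sum_\C e^{-\eta\ell(\C)}<\infty$ for all $\eta>0$. Hence we can choose $\eta_k\to0$ such that, for large $k$,
\begin{equation}\label{weights}
\sum_{a>k}\frac{e^{-\eta_k\ell(a)}}{\#\C(a)}\le\frac12,
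\qquad \eta_k\ell(a)\ge\log2\quad(a>k).
\end{equation}

The first lemma uses a familiar pigeonholing over scales; compare \cite{KS}.

\begin{lem}\label{refine}
Every thin partition has a regular refinement.
\end{lem}
\begin{proof}
First refine by $u=\lfloor\ell(a)\rfloor$. Fix one of the resulting classes, and represent each of its at most $e^{u+1}$ letters by the midpoint of $I(a)$. Take nested grids of mesh $2^{-pj}$, $0\le j\le J$, where $p=\lceil\sqrt{u+1}\rceil$ and $J=O(p)$ is such that $2^{-pJ}\le e^{-u-1}$.

Go through the grids from the finest to the coarsest. At each grid, split every current piece according to $\lfloor\log_2m\rfloor$, where $m$ is the number of points of the piece in the same cell. A split never separates points of a piece which share a cell of a finer grid. So in each final piece, the occupied cells of any one grid contain the same number of points up to a factor $2$. This gives \eqref{uniform} with the factor $e^{O(p)}$. The number of pieces is $O(u+1)^{J+1}=e^{o(u)}$, so the refinement is thin.
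\end{proof}

The next lemma shows what the equivalence preserves.

\begin{lem}\label{invariant}
If $x\sim y$, then $\ell_n(y)/\ell_n(x)\to1$. If $g\ge0$ and the oscillation of $\log(1+g)$ on $\C(a)$ tends to zero as $a\to\infty$, then also
\[
\sum_{j\le n}g(a_j(y))-\sum_{j\le n}g(a_j(x))=o\Big(n+\sum_{j\le n}g(a_j(x))\Big).
\]
\end{lem}
\begin{proof}
Let $A$ be a large finite union of classes. By (i), either both letters $a_j(x),a_j(y)$ lie in $A$, or they lie in one class outside $A$. By (ii), the letters in $A$ contribute $o(n)$ to the difference of the sums of $g$. The other letters contribute an arbitrarily small multiple of $n+\sum g(a_j(x))$ when $A$ is large. This proves the second statement.

By the chain rule,
\[
\ell_n=\sum_{j\le n}\ell(a_j)+\sum_{j\le n}\chi(a_j,a_{j+1},\ldots)+O(1).
\]
Here $\chi$ is bounded, and its oscillation on cylinders of length $r$ is at most some $\epsilon_r\to0$. Let $m$ be the number of $j\le n$ with $a_j(x)\notin A$. Applying (ii) to the letters of $A$ and to the words in $A^r$, we get
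\[
|\ell_n(y)-\ell_n(x)|\le2\epsilon_rn+Cr(m+1)+o(n).
\]
By \eqref{basic}, $m\le C\ell_n(x)/\min_{a\notin A}\ell(a)$. Take $r$ large, and then $A$ large.
\end{proof}

The following comparison will let us increase $k$ during a construction.

\begin{lem}\label{monotone}
For large $k$ and every $k$-window $W\subset(4k^2,\infty)$,
\[
\sum_{j\in W}\kappa_j^{2k}\le\sum_{j\in W}\kappa_j^k+\eta_k\sum_{j\in W}\ell(a_j).
\]
\end{lem}
\begin{proof}
Let $p'$ be the empirical distribution of the $k$-blocks in $W$ when only the letters larger than $2k$ are replaced by $\infty$. The window $W$ consists of two $2k$-windows, and each $2k$-block consists of two $k$-blocks. Concavity and subadditivity of entropy give $\sum_{j\in W}h_j^{2k}\le|W|H(p')/k$.

To pass from $p_W$ to $p'$ we must specify, at each position with $a_j>k$, a letter $a\in(k,2k]$ or the symbol $\infty$. Give these the weights $e^{-\eta_k\ell(a)}/\#\C(a)$ and $1/2$. By \eqref{weights},
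\[
\frac{|W|}k\big(H(p')-H(p_W)\big)
\le\sum_{j\in W,\ k<a_j\le2k}\log\#\C(a_j)+\eta_k\sum_{j\in W}\ell(a_j).
\]
Now add the terms $\log\#\C(a_j)$ with $a_j>2k$ to both sides.
\end{proof}

The last two lemmas serve for Theorem \ref{sums}. In them, and in Subsection \ref{sec-sums}, $k$ runs over all large integers.

\begin{lem}[\cite{Fa}, Example 4.6]\label{cantor}
Consider a nested construction of a Cantor set in which every interval of level $k-1$ contains at least $N_k\ge2$ intervals of level $k$, separated by gaps of length at least $\epsilon_k$, where $\epsilon_k$ decreases to $0$. The Cantor set has Hausdorff dimension at least
\[
\liminf_{k\to\infty}\frac{\log(N_1\cdots N_{k-1})}{-\log(N_k\epsilon_k)}.
\]
\end{lem}

\begin{lem}\label{plan}
Let $B<\infty$ and $c>B^{1/d}$. There are real numbers $w_k$ and positive integers $n_k$, defined for large $k$, with the following properties, where $\Delta_k=w_k-w_{k-1}$.
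\begin{itemize}
\item[(a)] $\Delta_k\to\infty$, $\Delta_{k+1}\le c\Delta_k$ and $\Delta_k=o(c^k)$.
\item[(b)] $n_k/k\to1/d$ and $n_k-n_{k-d}\in\{1,2\}$.
\item[(c)] Suppose that $\log q_n(y)/w_k\to1$ for $n_{k-d}<n\le n_k$, as $k\to\infty$ in one residue class modulo $d$. Then $y\in\underline E(\psi)$.
\end{itemize}
\end{lem}
\begin{proof}
Fix $B<\gamma_0<\gamma<c^d$. We start with a majorant like the one in \cite{LR}:
\[
\Psi_0(n)=\max_{m\ge1}\psi(m)\gamma_0^{-(m-n)^+}.
\]
It is nondecreasing, $\Psi_0\ge\psi$, and $\Psi_0(n+1)\le\gamma_0\Psi_0(n)$. If the maximum is attained at $m$, these properties give $\Psi_0(m)=\psi(m)$. As $\Psi_0$ is unbounded, this happens for infinitely many $m$.

We also need to control increments. Put $\Psi_0(0)=0$ and, for real $t\ge1$,
\[
\Psi(t)=\omega(t)+\sum_{m\ge1}\big(\Psi_0(m)-\Psi_0(m-1)\big)\gamma^{-(m-t)^+}.
\]
Here $\omega\ge0$ is a smooth increasing function whose derivative tends to infinity so slowly that $\omega(n)=o(\psi(n))$ and $\gamma^{-t}\omega'(t)$ is nonincreasing. Then $\Psi'(t)\to\infty$ and $\gamma^{-t}\Psi'(t)$ is nonincreasing. Since $\gamma_0<\gamma$, we have $\Psi_0(n)\le\Psi(n)=O(\Psi_0(n))$. So after multiplying $\Psi$ by a constant we may assume $\liminf\Psi(n)/\psi(n)=1$.

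Choose integers $m_j$ along which this lower limit is attained, with $m_{j+1}-m_j\to\infty$. Divide $[m_j,m_{j+1}]$ into $d(m_{j+1}-m_j)-1$ equal parts, and list all division points in increasing order as $t_k$. Then $t_{k+1}-t_k>1/d$ and $t_{k+1}-t_k\to1/d$. The index $k$ for which $t_k=m_j$ drops by one modulo $d$ when $j$ increases by one. Thus it lies in each residue class infinitely often.

Put $w_k=\Psi(t_k)$ and $n_k=\lfloor t_k\rfloor$. Then $\Delta_k\to\infty$, $\limsup\Delta_{k+1}/\Delta_k\le\gamma^{1/d}<c$ and $w_k=O(\gamma_0^{t_k})$. This gives (a), and (b) is clear. For (c), we have $w_k\ge\Psi(n)$ when $n\le n_k$, with equality when $n=t_k=m_j$. Hence $\liminf\log q_n(y)/\psi(n)=1$, and \eqref{gauss} applies.
\end{proof}

\section{Proofs}

\subsection{Dimension of saturated sets}
We prove Theorem \ref{main}. If the system is not localized, we split $E$ into countably many parts according to the bound on $\ell_{n+1}/\ell_n$. So in both cases we have a constant $R$ with the following property. If $t$ is large and $\ell_n\le t<\ell_{n+1}$ for a coordinate of a point under consideration, then either $\ell(a_{n+1})\le Rt$, or the system is localized with constant $R$. In the second case $\ell(a_{n+1})>Rt$ implies
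\begin{equation}\label{far}
\log N_{a_{n+1}}(t-\ell_n)=o(t),
\end{equation}
after increasing $R$ by one if necessary. By \eqref{basic} we always have $n\le Ct$.

\medskip
Upper bound: We claim that there are $\epsilon_k\to0$ such that, for $t$ large in terms of $k$ and every $F\ge0$,
\begin{equation}\label{cover}
\{x:F_x^k(t)\le F\}\ \text{ is covered by $e^{F+\epsilon_kt}$ intervals of length $e^{-t}$.}
\end{equation}
Here $x$ runs over single sequences with the property above.

Split this set according to the following data:
\begin{itemize}
\item the integer $n$ with $\ell_n\le t<\ell_{n+1}$;
\item the distributions $p_W$ of the windows $W\subset[1,n]$;
\item the integer part $\Lambda$ of $\sum_{j\le n,\,a_j>k}\log\#\C(a_j)$;
\item the class of $a_{n+1}$ if $\ell(a_{n+1})\le Rt$, and otherwise only the fact that $\ell(a_{n+1})>Rt$.
\end{itemize}
There are $O(k\log t)$ windows, each with at most $(n+1)^{(k+1)^k}$ distributions. Also $\Lambda\le Ct$, and the partition is thin. So the data take $e^{o(t)}$ values.

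Fix the data and put $\mathcal H=\sum_{W\subset[1,n]}|W|H(p_W)/k$. At most $k^2+n/k$ positions of $[1,n]$ lie outside these windows. The word $a_1\cdots a_n$, with large letters replaced by $\infty$, therefore has at most $e^{\mathcal H}(k+1)^{k^2+n/k}$ values.

Next we fill in the letters larger than $k$. By \eqref{basic}, each possible filling satisfies
\[
\prod_{j\le n,\ a_j>k}\frac{e^{-\eta_k\ell(a_j)}}{\#\C(a_j)}\ge e^{-\Lambda-1-C\eta_kt}.
\]
By \eqref{weights} the products on the left add up to at most $1$. So there are at most $e^{\Lambda+1+C\eta_kt}$ fillings.

Finally fix $w=a_1\cdots a_n$. Since $K_n^k\ge\mathcal H+\Lambda$, a point of our set satisfies
\[
1\le N_{a_{n+1}}(t-\ell(w))\le e^{F-\mathcal H-\Lambda}.
\]
Apply $\phi_w$ to a cover of the class of $a_{n+1}$, or to the cover given by localization. This covers the points beginning with $w$ by $e^{F-\mathcal H-\Lambda+o(t)}$ intervals of length $e^{-t}$. Multiplying the three counts proves \eqref{cover}, with $\epsilon_k=C(\eta_k+k^{-1}\log(k+1))$.

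The function $F_x^k$ is nondecreasing between the points $\ell_n$, and it drops by at most $O_k(1)$ at each of them. A unit interval contains boundedly many such points. So it suffices to use integer $t$ in the definitions of $\underline\delta$ and $\overline\delta$. Splitting according to the integer parts of the $F^k_{x_i}(t)$, we see from \eqref{cover} that
\[
X_{k,t}=\Big\{x:\sum_iF_{x_i}^k(t)\le st\Big\}
\]
is covered by $e^{(s+d\epsilon_k+o(1))t}$ cubes of side $e^{-t}$. Hence the points lying in $X_{k,t}$ for infinitely many $t$ form a set of Hausdorff dimension at most $s+d\epsilon_k$. Those lying in it for all large $t$ form a set of packing dimension at most $s+d\epsilon_k$.

If $\underline\delta(x)<s$, then $x$ is in the first set for arbitrarily large $k$. If $\overline\delta(x)<s$, the same holds for the second set. Both upper bounds follow by countable stability.

\medskip
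Lower bound: Let $x\in E$, $s<\underline\delta(x)$ and $\epsilon>0$. We will construct a measure on the equivalence class of $x$. Choose $M$ so that
\begin{equation}\label{M}
e^{-\epsilon}+2\sum_{\C\not\subset[1,M]}e^{-\epsilon\ell(\C)}\le1,
\end{equation}
and take a large power of two $k_0>M$. For $k=k_0,2k_0,4k_0,\ldots$ in turn, choose a scale $T_k$ and then powers of two $m_{k,i}$, $1\le i\le d$, such that
\begin{itemize}
\item[(T1)] $\sum_iF_{x_i}^k(t)\ge st$ for all $t\ge T_k$;
\item[(T2)] $m_{k,i}\ge e^k$ and $\ell_{m_{k,i}}(x_i)\ge T_k$;
\item[(T3)] $T_{2k}/k$ exceeds $\ell_{m_{k,i}}(x_i)$, $K^{2k}_{m_{k,i}}(x_i)$ and every $\ell(a)$ with $a\le2k$.
\end{itemize}

We claim that the class of each $x_i$ carries a nonzero finite measure $\nu_i$ such that, for large $k$,
\begin{equation}\label{ball}
\nu_i(J)\le\exp\big(-F_{x_i}^k(t)+C\epsilon t\big)
\quad\text{if }|J|=e^{-t},\ T_k\le t<T_{2k}.
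\end{equation}
Granting this, (T1) and the mass distribution principle applied to $\nu_1\times\cdots\times\nu_d$ give $\dim_HE\ge s-Cd\epsilon$.

For the packing dimension take $s<\overline\delta(x)$. In place of (T1), choose $T_{2k}$ so large that $\sum_iF^k_{x_i}(t)\ge st$ for some $t\in[T_k,T_{2k})$. Then the product measure has upper local dimension at least $s-Cd\epsilon$ everywhere. Thus $\dim_PE\ge s-Cd\epsilon$ by \cite[Proposition 2.3]{Fa97}.

It remains to prove the claim. Drop the index $i$, and write $a_j=a_j(x)$ and $\ell_n=\ell_n(x)$. Put $k(j)=k$ for $m_k<j\le m_{2k}$. The \emph{pattern} of a $k$-block is obtained by replacing each of its letters $a$ by
\[
0\ \text{ if }a\le M,\qquad \C(a)\ \text{ if }M<a\le k,\qquad \infty\ \text{ if }a>k.
\]
Define a random sequence $y$ as follows. Its first $m_{k_0}$ letters are those of $x$. For each $k$-block in $(m_k,m_{2k}]$, choose uniformly a block of the same window with the same pattern, and copy the letters of $x$ not exceeding $k$ from it. At each remaining position $j$ we have $a_j>k$, and we choose $a_j(y)$ uniformly in $\C(a_j)$. All choices are independent. Let $\nu$ be the law of $y$.

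Condition (i) holds by construction. To check (ii), fix a word. For large $k$ its letters are at most $k$, and they belong to no class of a letter larger than $k$. Each block of a window is copied once on average. So the expected number of occurrences of the word inside the blocks of a window is the same for $y$ as for $x$. Occurrences which cross a block boundary, or lie in the last incomplete window, number $o(n)$. The counts in different blocks are independent, and bounded by $k\le\log n$. Kolmogorov's strong law now gives (ii) almost surely. Thus $y\sim x$, and $\ell_n(y)/\ell_n\to1$ by Lemma \ref{invariant}.

Next we estimate the measure of cylinders. For each block, let $Z$ be minus the logarithm of the probability of the word copied into it. These variables are independent, and $0\le Z\le\log n$ for blocks in $[1,n]$. If $p_W^*$ is the empirical distribution of the patterns in $W$, then
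\[
\sum_{\text{blocks in }W}\mathbb EZ=\frac{|W|}k\big(H(p_W)-H(p_W^*)\big).
\]
Give the symbols $0$, $\C$ and $\infty$ the weights $e^{-\epsilon}$, $e^{-\epsilon\ell(\C)}$ and $\max_{a>M}e^{-\epsilon\ell(a)}$. By \eqref{M} their sum is at most $1$, so
\[
\frac{|W|}kH(p_W^*)\le\epsilon\sum_{j\in W}(1+\ell(a_j)).
\]
The last incomplete window contributes at most $(n/k)\log(k+1)=o(n)$ to $\sum h_j^k$. By the strong law and \eqref{basic}, almost surely for all large $n$,
\begin{equation}\label{cylinder}
-\log\nu\big(\text{cylinder of order $n$ of }y\big)
\ge\sum_{m_{k_0}<j\le n}\kappa_j^{k(j)}-C\epsilon\ell_n.
\end{equation}
Choose a Borel subset $Y$ of the class of $x$, with $\nu(Y)>0$, on which \eqref{cylinder} and $|\ell_n(y)-\ell_n|\le\epsilon\ell_n$ hold from one common index on. We show that $\nu|_Y$ satisfies \eqref{ball}.

Let $T_k\le t<T_{2k}$ and $\ell_n\le t<\ell_{n+1}$. By (T2) and (T3), $m_{k/2}\le n<m_{2k}$. We compare the sum in \eqref{cylinder} with $K_n^k$.
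\begin{itemize}
\item The indices $j\le m_{k/2}$ contribute $o(t)$ to $K_n^k$, by (T3).
\item For $m_{k/2}<j\le\min\{n,m_k\}$ we have $k(j)=k/2$. On complete windows, Lemma \ref{monotone} bounds the total loss by $C\eta_{k/2}t$. On an incomplete window the loss is at most $(2n/k)\log(k+1)$.
\item For $m_k<j\le n$ we have $k(j)=k$.
\end{itemize}
Thus each cylinder of order $n$ which meets $Y$ has measure at most $\exp(-K_n^k+C\epsilon t)$. The corresponding interval $I(w)$ has length at least $e^{-(1+\epsilon)t}$, so $J$ meets at most $e^{\epsilon t}+2$ of these intervals.

If $a_{n+1}\le k$, then $\log N_{a_{n+1}}(t-\ell_n)=o(t)$ by (T3). If $\ell(a_{n+1})>Rt$, the same holds by \eqref{far}. In both cases \eqref{ball} follows.

In the remaining case $a_{n+1}>k\ge k(n+1)$. So $a_{n+1}(y)$ is uniform in $\C(a_{n+1})$ and independent of the earlier letters. For each of the words $w$ above, $\phi_w^{-1}(J)$ has length at most $Ce^{-(t-\ell_n)+\epsilon t}$. We have $t-\ell_n\le\ell(a_{n+1})+O(1)$ and $\ell(a_{n+1})\le Rt$. By \eqref{uniform}, the proportion of letters of the class whose intervals meet $\phi_w^{-1}(J)$ is at most
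\[
e^{2\epsilon t}/N_{a_{n+1}}(t-\ell_n).
\]
This proves \eqref{ball}, and completes the proof of Theorem \ref{main}.

\subsection{The exponents for fast growth}
We prove Proposition \ref{fast}. In the Gauss system, the class of a large letter $a$ consists of $\asymp a$ consecutive integers. Their intervals have length $\asymp a^{-2}$ and fill an interval of length $\asymp a^{-1}$. Hence the partition is regular, and
\[
\log N_a(v)=(v-\log a)^++O(1)\qquad\text{for }v\le\ell(a)+O(1).
\]
For $\ell_n\le t<\ell_{n+1}$, \eqref{gauss} gives
\begin{align*}
F_x^k(t)&=\log q_n+(t-\log q_n-\log q_{n+1})^++O_k(n)\\
&=t/2-\dist\big(t/2,\{\log q_m:m\ge1\}\big)+O_k(n).
\end{align*}
If the Khintchine exponent is infinite, then $n=o(t)$. This proves (a).

In (b), $\log\#\C(a)=G(1)\ell(a)+o(\ell(a))$ and $n=o(\ell_n)$. So at $t=\ell_n+\theta(\ell_{n+1}-\ell_n)$ we have
\[
F_x^k(t)=G(1)\ell_n+G(\theta)(\ell_{n+1}-\ell_n)+o(t).
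\]
The function $G$ is Lipschitz and $G(0)=0$. The minimum in (b) is therefore attained, at a point where $G(\theta)\le\theta G(1)$ if $\rho>1$. It follows that this minimum is a continuous nonincreasing function of $\rho$. Taking the lower limit over $n$ proves (b).

\subsection{Dimension of $\underline E(\psi)^{+d}$}\label{sec-sums}
We prove Theorem \ref{sums}.

\medskip
Upper bound: Addition is Lipschitz. By Theorem \ref{main}, it is enough to rule out a point $x\in\underline E(\psi)^d$ and a number $s$ with
\[
D_d(B^{1/d})<s<\min\{1,\underline\delta(x)\}.
\]
Since $\underline\delta(x)\le d/2=D_d(1)$, in this situation $B>1$. Choose $1<\gamma<B^{1/d}$ with $D_d(\gamma)\le s$.

List all the numbers $\log q_n(x_i)$, with multiplicity, as $v_1\le v_2\le\cdots$. Take $u=(v_k+v_{k+d})/2$. The terms $v_k,\ldots,v_{k+d-1}$ are $d$ nearest terms of the list to $u$. Hence
\[
\sum_{i=1}^d\dist(u,U_i)\ge\sum_{j=0}^{d-1}(u-v_{k+j}).
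\]
By Proposition \ref{fast}(a), for all large $k$,
\[
s(v_k+v_{k+d})\le v_k+v_{k+1}+\cdots+v_{k+d-1}.
\]
As $s<1$, this bounds $sv_{k+d}$ by a nonnegative combination of the preceding $d$ terms. The condition $D_d(\gamma)\le s$ says that $\gamma^k$ satisfies the reverse inequality. By induction, $v_k=O(\gamma^k)$. But
\[
v_{dn}\ge\min_i\log q_n(x_i)\ge\psi(n)/2
\]
for large $n$. Thus $B\le\gamma^d$, a contradiction.

\medskip
Lower bound: We may assume $B<\infty$. Fix $c>B^{1/d}$, and take $w_k,n_k$ from Lemma \ref{plan}. We build $d$ continued fractions in turn. Step $k$ extends the one numbered $k$ modulo $d$, and $P_k/Q_k$ denotes its value after that step.

Suppose this continued fraction is $[a_1,\ldots,a_n]$ before the step, and we append $a\ge2$. Then $Q_k=aQ_{k-d}+q_{n-1}$ and
\[
\frac{P_k}{Q_k}=\frac{P_{k-d}}{Q_{k-d}}+\sigma_kz_k,\qquad
z_k=\frac1{Q_{k-d}Q_k},\qquad \sigma_k=(-1)^n.
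\]
Appending the two digits $a-1,1$ gives the same fraction, and the extra convergent has denominator at least $Q_k/2$. We decide in advance which steps append two digits, so that the length after step $k$ is $n_k$ for all large $k$. The signs $\sigma_k$ are then known in advance.

Call a choice \emph{admissible} if $e^{w_k}\le Q_k\le4e^{w_k}$. If all choices are admissible, the $d$ limits lie in $\underline E(\psi)$ by Lemma \ref{plan}(c). Put
\[
L_k=w_k+w_{k-d},\qquad \mu_k=\frac{e^{-w_k}}{2Q_{k-d}}\in\big[\tfrac18e^{-L_k},\tfrac12e^{-L_k}\big].
\]
Suppose $w_k-w_{k-d}\ge5$. The admissible values of $z_k$ lie in $[\mu_k/2,2\mu_k]$. Consecutive values differ by between $e^{-2w_k}/16$ and $e^{-2w_k}$, and every point of $[0.8\mu_k,1.2\mu_k]$ is within $e^{-2w_k}$ of one of them.

Thus step $k$ controls the sum between the scales $e^{-L_k}$ and $e^{-2w_k}$. The next step takes over at $e^{-L_{k+1}}$. By Lemma \ref{plan}(a),
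\begin{equation}\label{gap}
L_{k+1}-2w_k=\Delta_{k+1}-\sum_{j=1}^{d-1}\Delta_{k+1-j}\le\Gamma\Delta_{k+1},
\qquad \Gamma=1-\sum_{j=1}^{d-1}c^{-j}.
\end{equation}
A direct calculation gives
\begin{equation}\label{identity}
D_d(c)=1-\frac{\Gamma}{1+c^{-d}}.
\end{equation}

Start at a large index, with any $d$ finite continued fractions of the planned lengths and with admissible denominators. These exist because $w_k/n_k\to\infty$. Put
\[
\epsilon_k=\max\{e^{-2w_k},e^{-L_{k+1}}\}.
\]
At step $k$, keep $N_k\asymp e^{-L_k}/\epsilon_k$ admissible values of $z_k$ which are at least $8\epsilon_k$ apart. Here $N_k\to\infty$.

Around each possible value of the sum of the $d$ fractions after step $k$, take the interval of radius $2e^{-L_{k+1}}$. Since $z_{k+1}\le e^{-L_{k+1}}$ and $L_{k+1}-L_k\to\infty$, these intervals are nested. The gaps at level $k$ have length at least $4\epsilon_k$. The resulting Cantor set is contained in $\underline E(\psi)^{+d}$.

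We have $-\log(N_k\epsilon_k)=L_k+O(1)$ and
\[
\log N_j=L_{j+1}-L_j-(L_{j+1}-2w_j)^++O(1).
\]
By \eqref{gap}, $\sum_{j<k}\log N_j\ge L_k-\Gamma^+w_k-O(k)$. Summing $\Delta_j\le c^d\Delta_{j-d}$ gives $L_k\ge(1+c^{-d})w_k-O(1)$. As $k=o(w_k)$, Lemma \ref{cantor} and \eqref{identity} yield
\[
\dim_H\underline E(\psi)^{+d}\ge1-\frac{\Gamma^+}{1+c^{-d}}=\min\{1,D_d(c)\}.
\]
Let $c$ decrease to $B^{1/d}$.

\medskip
Covering the line: Assume $D_d(B^{1/d})>1$, which forces $d\ge3$. Choose $c>B^{1/d}$ with $\Gamma<0$, and choose $A\ge5$ with $|\Gamma|A\ge5$. Let $x\in\R$. We first adapt the beginning of the construction to $x$.

Choose reduced fractions $r_1,\ldots,r_{d-1}\in(0,1)$, with denominators satisfying $R_{i+1}\ge e^AR_i$, so that
\[
\zeta=x-r_1-\cdots-r_{d-1}
\]
is not a fraction with denominator at most $2e^AR_1$. This excludes only finitely many values of $r_{d-1}$. There is a reduced fraction $r_d$ with denominator $R_d\ge e^AR_{d-1}$ and
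\[
0<R_d|\zeta-r_d|\le\frac1{2e^AR_1}.
\]
Indeed, take a convergent of $\zeta$ if $\zeta$ is irrational, and a Farey neighbour of $\zeta$ otherwise. Changing $x$ by an integer, we may assume $r_d\in(0,1)$. The fraction $r_1$ has expansions of both even and odd length. Choose the one for which the next sign agrees with that of $\zeta-r_d$.

Use $r_1,\ldots,r_d$ as the fractions $P_k/Q_k$ for $k_1-d\le k<k_1$. Take $k_1$ so large that their lengths are at most the planned lengths, and $\Delta_k\ge A$ for $k>k_1$. By Lemma \ref{plan}(b), infinitely many steps in each residue class are planned to add one digit. Adding two digits at finitely many of these steps brings the lengths up to $n_k$.

We now redefine the $w_k$. For $k_1-d\le k<k_1$ put $w_k=\log Q_k$. Define $w_{k_1}$ by $\mu_{k_1}=|\zeta-r_d|$. For $k>k_1$, replace the increment $\Delta_k$ by $\min\{\Delta_k,Ac^{k-k_1}\}$. All new increments are at least $A$, and they satisfy
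\[
\Delta_{k+1}\le c^j\Delta_{k+1-j}\qquad(k\ge k_1,\ 1\le j<d).
\]
Since the old increments are $o(c^k)$, the new $w_k$ differ from the old ones by a constant for large $k$. So Lemma \ref{plan}(c) still applies. Moreover \eqref{gap} holds for all $k\ge k_1$, whence
\[
2w_k-L_{k+1}\ge5,\qquad L_{k+1}-L_k\ge4.
\]
For any admissible choices these inequalities imply
\begin{equation}\label{room}
\mu_{k+1}\le\mu_k/10,\qquad e^{-2w_k}\le\mu_{k+1}/10.
\end{equation}

Let $\rho_k$ be $x$ minus the sum of the $d$ fractions before step $k$. We choose the steps so that
\begin{equation}\label{greedy}
|\rho_k-\sigma_k\mu_k|\le\mu_k/10.
\end{equation}
For $k=k_1$ the left side is zero. Suppose \eqref{greedy} holds for $k$. The number $\mu_{k+1}$ is already known, because it depends only on $Q_{k+1-d}$ and $d\ge2$. By \eqref{room},
\[
\sigma_k(\rho_k-\sigma_{k+1}\mu_{k+1})\in[0.8\mu_k,1.2\mu_k].
\]
Choose an admissible $z_k$ within $e^{-2w_k}$ of this number. Then $\rho_{k+1}=\rho_k-\sigma_kz_k$ is within $e^{-2w_k}\le\mu_{k+1}/10$ of $\sigma_{k+1}\mu_{k+1}$. This is \eqref{greedy} for $k+1$.

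Thus $\rho_k\to0$, and $x$ is the sum of the $d$ limits, all of which lie in $\underline E(\psi)$. This proves Theorem \ref{sums}.

Finally, consider \L uczak's set. The upper bound used only $\log q_n\ge\psi(n)/2$, which holds there with $\psi(n)\asymp B^n$. For the two constructions take $n_k=\lfloor k/d\rfloor$ and $w_k=c_1^k$, where $B^{1/d}<c_1<c$. From some point on, step $k$ adds a single digit whose logarithm is $(1-c_1^{-d})c_1^k+O(1)$. This exceeds $B^{n_k}\log a$ for large $k$, as required.

\end{document}
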